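\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\pO}{\partial\Omega}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\an}[1]{[\![#1]\!]}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Euler--Korteweg in a bounded domain]{Local well-posedness of the Euler--Korteweg system in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Euler--Korteweg system for inviscid capillary fluids is locally well-posed in any smooth bounded domain of $\R^2$ or $\R^3$, with an impermeable wall and the natural boundary condition for the density. The data may be large and rotational, and the flow need not be isentropic. The energy may be any smooth function of position, density, entropy and density gradient with positive definite Hessian in the gradient. This includes general capillarity coefficients and wetting conditions. The proof rests on a gauged energy estimate for a linear problem, which is uniform under an artificial viscosity.
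\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the motion of an inviscid capillary fluid in a container:
\begin{equation}\label{eq}
\begin{cases}
\dt\rho+\dv(\rho u)=0 &\text{in }[0,T]\times\Omega,\\
\dt u+u\cdot\nabla u+\nabla\mu=\theta\nabla s &\text{in }[0,T]\times\Omega,\\
\dt s+u\cdot\nabla s=0 &\text{in }[0,T]\times\Omega,\\
u\cdot n=0,\quad E_p\cdot n=0 &\text{on }[0,T]\times\pO,\\
(\rho,u,s)=(\rho_0,u_0,s_0) &\text{at }t=0 .
\end{cases}
\end{equation}
Here $\Omega\subset\R^d$ has outer normal $n$, and the unknown $U=(\rho,u,s)$ consists of the density, the velocity and the specific entropy. The fluid is described by its energy per unit volume $E(x,\rho,s,p)$, which is always evaluated at $p=\nabla\rho$. The chemical potential and the temperature are
\[
\mu=E_\rho-\dv E_p,\qquad \theta=E_s/\rho .
\]
This is Korteweg's model without viscosity and heat conduction, see \cite{DS,BDDJ}.

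The most studied case is $E=G(\rho)+\frac12K(\rho)|p|^2$. Then the entropy decouples and \eqref{eq} becomes
\begin{equation}\label{EK}
\begin{cases}
\dt\rho+\dv(\rho u)=0,\\
\dt u+u\cdot\nabla u+\nabla G'(\rho)=\nabla\big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\big),\\
u\cdot n=0,\quad\partial_n\rho=0\quad\text{on }\pO .
\end{cases}
\end{equation}
A wall energy $\int_{\pO}\gamma(x,\rho)$ is also covered by \eqref{eq}. Indeed, extend $\gamma$ and $n$ smoothly and add the total divergence $\dv(\gamma(x,\rho)n)$ to $E$. This does not change $\mu$ or $\theta$, and it replaces $\partial_n\rho=0$ by the wetting condition $K\partial_n\rho+\gamma_\rho=0$.

Without a boundary, the local theory of \eqref{EK} is well understood. Benzoni-Gavage, Danchin and Descombes \cite{BDD1,BDD2} wrote it as a degenerate quasi-linear Schr\"odinger system and solved it in $H^{m+1}\times H^m(\R^d)$ for $m>1+d/2$, using weights that depend on the density. Irrotational flows on the torus were treated in \cite{BMM}, and small irrotational solutions in $\R^d$, $d\ge3$, are global \cite{AH}.

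Much less is known in the presence of a wall. Audiard \cite{Au} built Kreiss symmetrizers for the linearized system in a half space. Audiard and Vassenet \cite{AV} obtained a priori estimates and boundary layer expansions in a half space for irrotational quantum fluids. For such fluids $\rho K$ is constant, and the system reduces to a semilinear Schr\"odinger equation. In a bounded domain, strong solutions are known when viscosity is present \cite{Ko}. For the inviscid system with constant $K$, the recent work \cite{ELS} constructs generalized (energy-variational) solutions, and relative energy arguments such as \cite{GLT} take a strong solution as given. To our knowledge, the existence of strong solutions of \eqref{EK} in a curved domain has remained open, both for general $K$ and for flows with vorticity. We prove it here for the full system \eqref{eq}.

The difficulty is visible in the linearization of \eqref{EK} at a fluid at rest. For a perturbation $(\sigma,\nabla\phi)$ of $(\rho,u)$ it reads, up to terms of order zero,
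\begin{equation}\label{model}
\dt\sigma+\rho\Delta\phi+\nabla\rho\cdot\nabla\phi=0,\qquad
\dt\phi-K\Delta\sigma-\nabla K\cdot\nabla\sigma=0 .
\end{equation}
The first order terms cause a loss of one derivative in the usual energy estimate. Akhunov \cite{Ak}, adapting Kenig, Ponce and Vega \cite{KPV}, overcame the same loss for quasi-linear KdV-type systems on the line. He multiplies the unknown by a gauge, the exponential of a bounded primitive, and obtains one linear estimate that is uniform under an artificial viscosity. Its leading constant is fixed by the data. He then applies this estimate to the differentiated system, and concludes by the method of Bona and Smith \cite{BS}. Gauges of this kind go back to \cite{HO,KS}. We follow his use of an artificial viscosity and of the Bona--Smith method, but our argument differs from his in three ways.

First, the gauge of \cite{Ak} is monotone along rays, and it dominates the bad term through local smoothing. In a bounded domain no ray escapes, so we must cancel that term exactly. In \eqref{model} this is possible because $\nabla\rho/\rho$ and $\nabla K/K$ have bounded primitives. The gauged unknown $\psi=\sqrt K\sigma+i\sqrt\rho\,\phi$ solves $\dt\psi=i\sqrt{\rho K}\Delta\psi$ up to terms of order zero. For general $E$ the gauge is a matrix, namely the Hessian of the energy.

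Second, spatial derivatives destroy both this cancellation and the boundary conditions, while time derivatives preserve both. We therefore differentiate only in time. Spatial regularity is recovered from elliptic estimates and from the transport of vorticity and entropy. This device is classical for the compressible Euler equations \cite{Sc}. Time differentiation was used for quasi-linear Schr\"odinger equations in \cite{CJS}, and for Schr\"odinger maps with Neumann conditions in \cite{CW}.

Third, a physical viscosity would create a boundary layer. Our viscosity acts only on the density and on the potential part of the velocity, so it needs no new boundary condition. The vorticity and the entropy are transported by a slightly delayed velocity, in the spirit of the retarded mollification of \cite{CKN}.

We work in the spaces
\[
X^m=H^{m+1}(\Omega)\times H^m(\Omega;\R^d)\times H^m(\Omega).
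\]
Let $m=2k\ge4$, and let $U_0\in X^m$ with $\min\rho_0>0$. The equations determine formal time derivatives $\dt^jU|_{t=0}\in X^{m-2j}$ for $j\le k$. They depend continuously on $U_0$, see Lemma \ref{lem:prod}. We write $U_0\in\DD^m$ if they satisfy the compatibility conditions
\begin{equation}\label{comp}
\dt^j(E_p\cdot n)=0,\qquad \dt^ju\cdot n=0\qquad\text{on }\pO,\quad 0\le j\le k-1 .
\end{equation}
These conditions are necessary for a solution in $C([0,T];X^m)$. We put $\DD^\infty=\bigcap_m\DD^m$. For \eqref{EK} and $m=4$, conditions \eqref{comp} are the two boundary conditions together with $\partial_n\dv(\rho u)=0$ and $(u\cdot\nabla u+\nabla\mu)\cdot n=0$.

\subsection*{Coefficient assumptions}
\begin{enumerate}
\item[(NL1)] \emph{Regularity.} $\Omega$ is a bounded domain with $C^\infty$ boundary, $d\in\{2,3\}$, and $E$ is $C^\infty$ on $\overline\Omega\times(0,\infty)\times\R\times\R^d$.
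\item[(NL2)] \emph{Dispersive property.}  The matrix $A=E_{pp}$ is positive definite at every point.
\end{enumerate}
No monotonicity of the pressure is required. For \eqref{EK}, condition (NL2) says that $K>0$.

\subsection*{Main Theorem}
\begin{theorem}\label{thm:main}
Under \textup{(NL1)--(NL2)}, problem \eqref{eq} is locally well-posed in $\DD^m$ for every even $m\ge4$.
\end{theorem}

In detail, the theorem consists of the following statements. All solutions are understood to have positive density.
\begin{enumerate}
\item \emph{Existence.} For $R,\lambda>0$ there is $T=T(R,\lambda)>0$ such that every $U_0\in\DD^m$ with
\begin{equation}\label{data}
\norm{U_0}_{X^4}<R,\qquad \min\rho_0>2\lambda
\end{equation}
gives a solution with $\dt^jU\in C([0,T];X^{m-2j})$ for $0\le j\le m/2$.
\item \emph{Uniqueness.} There is at most one solution in $C([0,T];X^4)$.
\item \emph{Continuous dependence.} The map $U_0\mapsto U$ is continuous from the set \eqref{data} in $\DD^m$, with the topology of $X^m$, to $C([0,T];X^m)$.
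\item \emph{Persistence of regularity.} The time $T$ does not depend on $m$, and data in $\DD^\infty$ give solutions in $C^\infty([0,T]\times\overline\Omega)$. If the maximal time of existence $T^*$ in $X^m$ is finite, then $\norm{U(t)}_{X^4}+\norm{1/\rho(t)}_{L^\infty}\to\infty$ as $t\to T^*$.
\end{enumerate}

The change $(t,u)\mapsto(-t,-u)$ gives the same statements for negative times.

The proof also applies when $\Omega$ is a flat torus, where all statements about the boundary become void. Even there, we know of no earlier result for rotational flows with a capillarity that depends on the entropy, or with an energy that is not quadratic in $\nabla\rho$.

We do not claim that $X^4$ is optimal. The index $m$ is even because one time derivative counts as two space derivatives. Odd and fractional $m$ are not treated.

Section \ref{sec:lin} contains the linear estimate. In Section \ref{sec:reg} we solve the regularized problem on a time interval independent of the viscosity. In Section \ref{sec:lim} we pass to the limit and finish the proof of Theorem \ref{thm:main}.

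\subsection*{Notation}
Constants may always depend on $\Omega$, $E$ and the order of differentiation, and $\norm{\cdot}$ is the norm of $L^2(\Omega)$. We extend $n$ smoothly to $\overline\Omega$, so that $n=-\nabla y$ near $\pO$, where $y$ is the distance to $\pO$. We write
\[
q=\dv(\rho u),\quad Y=\theta\nabla s,\quad \omega_{ij}=(\curl u)_{ij}=\partial_iu_j-\partial_ju_i,\quad(\iota_v\omega)_j=\sum_iv_i\omega_{ij}.
\]
Thus $u\cdot\nabla u=\iota_u\omega+\frac12\nabla|u|^2$. Also, $\curl(\iota_v\omega)$ equals $v\cdot\nabla\omega$ plus a bilinear expression in $\nabla v$ and $\omega$.

The \emph{weight} of $\partial^\alpha=\dt^{\alpha_0}\partial_x^{\alpha'}$ is $|\alpha|=2\alpha_0+|\alpha'|$. At a fixed time we set
\[
\an{f}_b=\sum_{|\alpha|\le b}\norm{\partial^\alpha f},\qquad Z=(\rho,\nabla\rho,u,s).
\]
The symbol $\TT(w,b)$ stands for any finite sum of products
\[
\Gamma(x,Z)\,\partial^{\alpha_1}Z\cdots\partial^{\alpha_N}Z,\qquad N\ge0,\quad1\le|\alpha_i|\le b,\quad\sum_i|\alpha_i|\le w,
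\]
where $\Gamma$ is smooth for $\rho>0$. Since $\nabla\rho$ is a component of $Z$, the matrix $\nabla^2\rho$ has weight one. The equations in \eqref{eq} give $\dt Z=\TT(2,2)$, with only spatial derivatives on the right.

\section{Linear estimate}\label{sec:lin}

In this section $\rho$, $u$ and a $(1+d)\times(1+d)$ matrix $H$ are given coefficients on $[0,T]\times\overline\Omega$, and $D=\dt+u\cdot\nabla$. The unknown is $W=(\sigma,w,r)$, with values in $\R\times\R^d\times\R^{1+d}$. Put
\[
\zeta=(\sigma,\nabla\sigma),\qquad F=(F_0,F')=H\zeta+r,\qquad h=F_0-\dv F' .
\]
For $0\le\ep\le1$ we consider
\begin{equation}\label{lin}
\begin{cases}
D\sigma+\dv(\rho w)+\ep h=f_1+\ep g_1,\\
Dw+\nabla\big(h-\ep\dv(\rho w)\big)=f_2+\ep\nabla g_2,\\
Dr=f_3,\\
w\cdot n=0,\quad F'\cdot n=0\quad\text{on }\pO .
\end{cases}
\end{equation}
The variable $r$ will collect the entropy and all lower order parts of the nonlinear boundary condition. This lets us avoid trace estimates altogether. Our assumptions are:
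\begin{enumerate}
\item[(L1)] \emph{Dispersive property.} $\rho\ge\lambda>0$, $H$ is symmetric, and its lower right $d\times d$ block is at least $\lambda I$.
\item[(L2)] \emph{Regularity.} $\rho$ and $H$ are bounded by $C_0$. The Lipschitz norms of $\rho$, $u$, $H$ in $(t,x)$ are at most $C_1$.
\item[(L3)] \emph{Impermeability.} $u\cdot n=0$ on $\pO$.
\end{enumerate}
We use the norms
\[
\norm W_*^2=\norm\sigma_{H^1}^2+\norm w^2+\norm r^2,\qquad
\norm f_*^2=\norm{f_1}_{H^1}^2+\norm{f_2}^2+\norm{f_3}^2 .
\]

\begin{theorem}\label{thm:lin}
There are constants $A_0=A_0(\lambda,C_0)$ and $C=C(\lambda,C_0,C_1)$, independent of $\ep$, such that solutions of \eqref{lin} satisfy
\begin{equation}\label{est:lin}
\norm{W(t)}_*^2\le A_0\norm{W(0)}_*^2+C\int_0^t\big(\norm W_*^2+\norm f_*^2+\ep\norm{g_1}^2+\ep\norm{g_2}^2\big)\,dt' .
\end{equation}
\end{theorem}

It suffices that $\zeta,w,r,F\in C_tH^2\cap C^1_tL^2$ and $g_2\in C_tH^1$. As in \cite{Ak}, it is important that $A_0$ does not depend on $C_1$.

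\subsection{The sign of the dispersion}
Take constant coefficients on a torus, with $u=0$, $r=0$, $\ep=0$ and no sources. Let $A$ be the lower right block of $H$. The Fourier coefficients of $\sigma$ satisfy
\[
\dt^2\hat\sigma=-\rho|\xi|^2(A\xi\cdot\xi+H_{00})\hat\sigma .
\]
If $A$ has a negative eigenvalue, there are modes growing like $e^{c|\xi|^2t}$, and no estimate of the form \eqref{est:lin} holds. This is the reason for (NL2).

\subsection{Proof of Theorem \ref{thm:lin}}
Define the gauged energy
\[
\mathcal E=\frac12\int\Big(\rho|w|^2+H\zeta\cdot\zeta+2r\cdot\zeta+\Lambda(\sigma^2+|r|^2)\Big).
\]
For $\Lambda=\Lambda(\lambda,C_0)$ large, $\mathcal E$ is comparable to $\norm W_*^2$, with constants depending only on $\lambda$ and $C_0$. By (L3),
\[
\frac d{dt}\int G=\int DG+\int G\dv u
\]
for any function $G$. We write $\equiv$ for equality up to an error bounded by $C(\norm W_*^2+\norm f_*^2)$, and we put $J=\dv(\rho w)$.

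Since $w\cdot n=0$, the second equation gives
\begin{equation}\label{e1}
\frac d{dt}\,\frac12\int\rho|w|^2\equiv\int\rho w\cdot Dw\equiv\int J(h-\ep J-\ep g_2).
\end{equation}
Next we use the symmetry of $H$, the equation for $r$, the bound $|D\nabla\sigma-\nabla D\sigma|\le C|\nabla\sigma|$, and the condition $F'\cdot n=0$:
\[
\frac d{dt}\int\Big(\frac12H\zeta\cdot\zeta+r\cdot\zeta\Big)\equiv\int F\cdot D\zeta\equiv\int\big(F_0D\sigma+F'\cdot\nabla D\sigma\big)=\int hD\sigma .
\]
The same boundary condition gives $\int hf_1=\int(F_0f_1+F'\cdot\nabla f_1)\equiv0$. Hence
\begin{equation}\label{e2}
\frac d{dt}\int\Big(\frac12H\zeta\cdot\zeta+r\cdot\zeta\Big)\equiv-\int h(J+\ep h-\ep g_1).
\end{equation}
Finally $\int\sigma J=-\int\rho w\cdot\nabla\sigma\equiv0$, so that
\begin{equation}\label{e3}
\frac d{dt}\,\frac12\int(\sigma^2+|r|^2)\equiv-\ep\int\sigma(h-g_1).
\end{equation}
The terms $\pm\int Jh$ in \eqref{e1} and \eqref{e2} cancel. We are left with
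\[
\mathcal E'+\ep\norm J^2+\ep\norm h^2\equiv\ep\int\big(hg_1-Jg_2-\Lambda\sigma(h-g_1)\big).
\]
Cauchy's inequality absorbs $h$ and $J$ into the left side. Integration in time proves \eqref{est:lin}. \qed

\subsection{Differences of solutions}
The following is a stability estimate of relative energy type, compare \cite{GLT}.

\begin{corollary}\label{cor:diff}
Let $U,U'\in C([0,T];X^4)$ solve \eqref{eq}, with norms at most $M$ and densities at least $\lambda$. Then
\[
\sup_{[0,T]}\norm{U-U'}_{X^0}\le C(M,\lambda,T)\norm{U(0)-U'(0)}_{X^0}.
\]
\end{corollary}

\begin{proof}
The equations show that $Z$ and $Z'$ are bounded in $C_tH^4\cap C^1_tH^2$. So they are Lipschitz in $(t,x)$. Let $(\sigma,w,\eta)=U-U'$ and $D=\dt+u'\cdot\nabla$. By the fundamental theorem of calculus,
\[
(E_\rho,E_p)[U]-(E_\rho,E_p)[U']=H\zeta+\mathbf b\,\eta .
\]
Here $H$ is an average of Hessians of $E$ in $(\rho,p)$, and $H$ and $\mathbf b$ are Lipschitz. Put $r=(\mathbf b-(\theta,0))\eta$. Then $h=\mu-\mu'-\theta\eta$, and $F'\cdot n=0$ on $\pO$. Subtracting the two systems gives
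\begin{gather*}
D\sigma+\dv(\rho w)=-\sigma\dv u',\qquad D\eta=-w\cdot\nabla s,\\
Dw+\nabla h=-w\cdot\nabla u-\eta\nabla\theta+(\theta-\theta')\nabla s' .
\end{gather*}
This is \eqref{lin} with $\ep=0$ and $\norm f_*\le C\norm{U-U'}_{X^0}$. Add the $L^2$ estimate for the transport equation of $\eta$ to \eqref{est:lin}, and apply Gronwall's inequality.
\end{proof}

\section{Well-posedness of the regularized problem}\label{sec:reg}

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:prod}
Let $l\ge3$, $b-2\le l\le b$ and $\rho\ge\lambda$. Then
\[
\norm{\TT(b+l-2,b)}\le C(\lambda,\an Z_l)\,(1+\an Z_b).
\]
\end{lemma}

\begin{proof}
We use $H^1\subset L^6$ and $H^2\subset L^\infty$. The coefficient $\Gamma(x,Z)$ is bounded. Order the weights of the factors as $w_1\ge w_2\ge\cdots$. Since $\sum w_i\le b+l-2\le2l$, we have $w_i\le l$ for $i\ge2$. Estimate the first factor in $H^{b-w_1}$ by $\an Z_b$, and the others in $H^{l-w_i}$ by $\an Z_l$.

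If $w_2=l$, then there are exactly two factors and $w_1=l=b-2$. They lie in $L^\infty$ and $L^2$.

Otherwise, let $\nu$ be the number of $i\ge2$ with $w_i=l-1$. These factors lie in $L^6$, and the remaining ones with $i\ge2$ lie in $L^\infty$. If $w_1=b$, then $\nu=0$. If $w_1=b-1$, then $\nu\le1$ and the first factor lies in $L^6$. If $w_1\le b-2$, the first factor lies in $L^\infty$, and $\nu\le2$ because $(\nu+1)(l-1)\le2l\le3(l-1)$. In each case H\"older's inequality finishes the proof.
\end{proof}

The same multilinear estimates show that these expressions depend continuously on $Z$. Applied to time independent $Z$, the lemma controls formal time derivatives. In particular, smooth solutions of \eqref{eq} satisfy
\begin{equation}\label{init}
\an{Z(0)}_m\le C\big(\lambda,\norm{U_0}_{X^{\max(4,m-2)}}\big)\,(1+\norm{U_0}_{X^m}),\qquad m\ge4 .
\end{equation}

We need two elliptic estimates. The first is the div--curl inequality \cite{BB}: if $v\cdot n=0$ on $\pO$ and $\kappa\ge1$, then
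\begin{equation}\label{divcurl}
\norm v_{H^\kappa}\le C\big(\norm{\dv v}_{H^{\kappa-1}}+\norm{\curl v}_{H^{\kappa-1}}+\norm v_{H^{\kappa-1}}\big).
\end{equation}
The second is an estimate for the conormal problem in which the coefficients are not differentiated.

\begin{lemma}\label{lem:ell}
Let $A\ge\lambda I$ be a symmetric Lipschitz matrix and $\kappa\ge1$. Let $f\in H^{\kappa+1}$, and let $B\in H^\kappa$ vanish on $\pO$. Then
\begin{multline*}
\norm f_{H^{\kappa+1}}\le C\Big(\sum_{|\beta|=\kappa-1}\norm{A:\nabla^2\partial_x^\beta f}+\sum_{|\beta|=\kappa}\norm{An\cdot\nabla\partial_x^\beta f-\partial_x^\beta B}\\
+\norm f_{H^\kappa}+\norm B_{H^{\kappa-1}}\Big),
\end{multline*}
where $C$ depends on $\lambda$ and on the Lipschitz norm of $A$.
\end{lemma}

\begin{proof}
For constant positive matrices $A_*$, uniformly on compact sets of such matrices, one has \cite{ADN}
\[
\norm f_{H^{\kappa+1}}\le C\big(\norm{A_*:\nabla^2f}_{H^{\kappa-1}}+\norm{A_*n\cdot\nabla f}_{H^{\kappa-1/2}(\pO)}+\norm f\big).
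\]
Take a partition of unity $\chi_i$ subordinate to balls $B(x_i,\delta)$. Apply this estimate to $\chi_if$ with $A_*=A(x_i)$. The boundary term is at most $C\norm{A_*n\cdot\nabla(\chi_if)-\chi_iB}_{H^\kappa(\Omega)}$.

The terms that contain neither $\nabla^{\kappa+1}f$ nor $\nabla^\kappa B$ are bounded by $C_\delta(\norm f_{H^\kappa}+\norm B_{H^{\kappa-1}})$. In the other terms we replace $A_*$ by $A$, at the cost $C\delta\norm{\chi_if}_{H^{\kappa+1}}+C_\delta\norm f_{H^\kappa}$. Take $\delta$ small and sum over $i$.
\end{proof}

\subsection{Short time existence}
Fix $U_0\in\DD^\infty$ with $\min\rho_0\ge2\lambda$, and let $U_j$ be its formal time derivatives. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. If $\tau_j\to0$ fast enough, Borel's series
\[
U^a=U_0+\sum_{j\ge1}\chi(t/\tau_j)\frac{t^j}{j!}U_j
\]
is smooth on $[-1,1]\times\overline\Omega$ and satisfies $\rho^a\ge\lambda$. It also satisfies $u^a\cdot n=0$ on $\pO$. A superscript $a$ on any quantity means that it is evaluated at $U^a$.

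Inserting $U^a$ in the three equations and in the condition $E_p\cdot n=0$ leaves errors that vanish to infinite order at $t=0$. We multiply these errors by the indicator function of $\{t\le0\}$, and call the resulting smooth functions $R_1,\dots,R_4$.

Let $0<\ep\le1$. For $f=u$ and $f=Y$ define the delayed quantity
\[
f^\flat(t)=f^a(t)+(f-f^a)(t-\ep),
\]
where the last term is zero for $t\le\ep$. The regularized problem is
\begin{equation}\label{reg}
\begin{cases}
\dt\rho+q+\ep(\mu-\mu^a)=R_1,\\
\dt u+\iota_{u^\flat}\omega+\nabla\big(\frac12|u|^2+\mu-\ep(q-q^a)\big)=Y^\flat+R_2,\\
\dt s+u^\flat\cdot\nabla s=R_3,\\
u\cdot n=0,\quad E_p\cdot n=R_4\quad\text{on }\pO,\\
U=U^a\quad\text{for }-1\le t\le0 .
\end{cases}
\end{equation}
By construction $U^a$ solves \eqref{reg} on $[-1,0]$, and the $R_i$ vanish for $t\ge0$.

We use the Schauder theory of Solonnikov \cite{So}, \cite[Ch.~VII, Thm.~10.1]{LSU} in the following form. Write $C^\kappa$ for the parabolic H\"older space $C^{\kappa,\kappa/2}$, and let $\kappa>2$ be non-integer. Consider a linear second order system, parabolic in the sense of Petrovskii, with first order boundary operators satisfying the complementing condition. Suppose that the interior coefficients and data lie in $C^{\kappa-2}$, that those on the boundary lie in $C^{\kappa-1}$, and that the data vanish for $t\le t_0$. Then there is a unique solution in $C^\kappa$ that vanishes for $t\le t_0$, and its norm is bounded by those of the data. The constant depends on the coefficients only through their norms and the parabolicity and complementing constants.

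\begin{proposition}\label{prop:ext}
A smooth solution of \eqref{reg} on $[-1,t_0]$, with $0\le t_0<1$ and $\rho>0$, extends to a smooth solution on a longer interval.
\end{proposition}

\begin{proof}
\emph{Step 1: the transported quantities.} The fields $u^\flat$ and $Y^\flat$ are already known and smooth up to time $t_1=\min(1,t_0+\ep)$. Moreover $u^\flat$ is tangent to $\pO$. The method of characteristics therefore gives a smooth $s$ on $[-1,t_1]$. It also gives a smooth solution $v$ of the linear transport system
\[
\dt v+\iota_{u^\flat}\curl v+\nabla(u^\flat\cdot v)=Y^\flat+R_2,\qquad v(-1)=u(-1),
\]
whose principal part is $\dt+u^\flat\cdot\nabla$. Let $v=\mathbf v+\nabla\pi$ be the Helmholtz decomposition, with $\dv\mathbf v=0$ and $\mathbf v\cdot n=0$.

We look for $u=\mathbf v+\nabla\phi$. Then $\omega=\curl v$, and \eqref{reg} holds if $\Phi=(\rho,\phi)$ solves
\begin{equation}\label{par}
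\begin{cases}
\dt\rho+\ep\mu+q=\ep\mu^a+R_1,\\
\dt\phi+\mu-\ep q+\frac12|u|^2=\dt\pi+u^\flat\cdot v-\ep q^a,\\
E_p\cdot n=R_4,\quad\partial_n\phi=0\quad\text{on }\pO .
\end{cases}
\end{equation}
The given solution has this form for $t\le t_0$. Indeed, $\curl(u-v)$ solves a homogeneous transport system with zero data, so it vanishes. Then $\dt(u-v)$ is a gradient, and hence so is $u-v$. Adding a function of $t$ to $\phi$ gives \eqref{par}.

\emph{Step 2: parabolicity.} System \eqref{par} is a local quasi-linear system with smooth coefficients. With $a_1=-A:\nabla^2\rho$ and $a_2=-\rho\Delta\phi$, its principal part is
\[
(\dt\rho+\ep a_1-a_2,\ \ \dt\phi+a_1+\ep a_2).
\]
The symbol of the spatial part is a real $2\times2$ matrix with positive trace and determinant for $\xi\ne0$. So the system is parabolic.

To check the complementing condition, freeze the coefficients at a boundary point. Replace $\dt$ by $z$ with $\operatorname{Re}z\ge0$, and the tangential gradient by $i\xi'$, where $(z,\xi')\ne0$. Let $(\hat\rho,\hat\phi)$ be a decaying solution on the half line with $An\cdot\nabla\hat\rho=\partial_n\hat\phi=0$ at the origin. Multiply the two equations by $\bar a_1$ and $\bar a_2$, integrate, and add the real parts:
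\[
\operatorname{Re}z\int\big(A\nabla\hat\rho\cdot\overline{\nabla\hat\rho}+\rho|\nabla\hat\phi|^2\big)+\ep\int\big(|a_1|^2+|a_2|^2\big)=0 .
\]
Thus $a_1=a_2=0$. Then $\int A\nabla\hat\rho\cdot\overline{\nabla\hat\rho}=\int\hat\rho\,\bar a_1=0$, so $\hat\rho=0$. In the same way $\hat\phi=0$.

\emph{Step 3: existence.} We use a standard application of the inverse function theorem, see \cite{Ha}. Extend $\Phi$ smoothly past $t_0$ to a function $\Phi^e$. Decrease $t_1>t_0$ so that its density stays positive. Let $\mathcal P(\Phi)$ denote the interior and boundary residuals in \eqref{par}. Then $\mathcal P(\Phi^e)$ is smooth and vanishes for $t\le t_0$.

Fix $\kappa\in(2,3)$. Among functions vanishing for $t\le t_0$, the map $\Psi\mapsto\mathcal P(\Phi^e+\Psi)$ is $C^1$ from a neighbourhood of $0$ in $C^\kappa$ to $C^{\kappa-2}\times C^{\kappa-1}$. By Step 2 and the Schauder theory, its derivative at $0$ is invertible. So its image contains the translate $\mathcal P(\Phi^e)(\cdot-\tau)$ for small $\tau>0$. This translate vanishes for $t\le t_0+\tau$, and we obtain a $C^\kappa$ solution up to that time.

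\emph{Step 4: smoothness.} Suppose that $\Phi\in C^\kappa$ for some non-integer $\kappa>2$. Let $L$ be either $\dt$ or a smooth vector field tangent to $\pO$. The backward difference quotients of $\Phi-\Phi^e$ along the flow of $L$ vanish for $t\le t_0$. They solve linear problems whose principal coefficients converge uniformly to those of Step 2. Their coefficients and data are bounded in $C^{\kappa-2}$ in the interior and in $C^{\kappa-1}$ on the boundary. Hence $L\Phi\in C^\kappa$.

The coefficient of the second normal derivative in \eqref{par} is an invertible matrix. So that derivative lies in $C^{\kappa-1}$, and $\Phi\in C^{\kappa+1}$. By induction $\Phi$ is smooth.
\end{proof}

\subsection{Adapting the linear estimate}
For the rest of this section $U$ is a smooth solution on $[0,T']\subset[0,1]$ with $\rho\ge\lambda$. It solves either \eqref{reg} or \eqref{eq}. In the second case we put $\ep=0$ and $f^\flat=f$, and we omit all terms containing $U^a$. Define
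\[
N_b(t)=1+\mathfrak a_b+\sup_{0\le t'\le t}\an{Z(t')}_b ,
\]
where $\mathfrak a_b=0$ if $\ep=0$, and otherwise
\[
\mathfrak a_b=\sup_{|t|\le1}\big(\an{Z^a}_{b+2}+\an{\mu^a}_b+\an{q^a}_b\big).
\]
When $\ep>0$, the expressions $\TT(w,b)$ are formed from the four vectors $Z(t)$, $Z(t-\ep)$, $Z^a(t)$ and $Z^a(t-\ep)$. Lemma \ref{lem:prod} applies to them with $N_b$ in place of $\an Z_b$.

Fix $m=2k\ge4$. We use two kinds of constants, both independent of $\ep$ and increasing in their last argument:
\[
\CC=C\big(\lambda,N_{\max(4,m-2)}(t)\big),\qquad \CC_-=C\big(\lambda,N_{\max(3,m-2)}(t)\big).
\]
Lemma \ref{lem:prod} gives
\begin{equation}\label{T}
\norm{\TT(m+2,m)}\le\CC N_m,\qquad\norm{\TT(m,m-1)}\le\CC_-N_{m-1}.
\end{equation}
The quantity that we estimate by the energy method is
\[
Q_m=\norm{\dt^k\rho}_{H^1}+\norm{\dt^ku}+\an s_m+\an\omega_{m-1}.
\]

\begin{lemma}\label{lem:Q}
$\displaystyle Q_m(t)^2\le\CC_-N_m(0)^2+\CC\int_0^tN_m^2\,dt'$.
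\end{lemma}

\begin{proof}
\emph{Vorticity and entropy.} The field $\curl(\theta\nabla s)$ involves only first derivatives of $\theta$ and $s$. So the curl of the velocity equation is
\begin{equation}\label{vort}
\dt\omega+u^\flat\cdot\nabla\omega=\TT(2,1).
\end{equation}
By Leibniz' rule, $(\dt+u^\flat\cdot\nabla)f=\TT(m+1,m)$ in each of the cases
\[
f=\partial^\alpha s,\ \ |\alpha|\le m,\qquad f=\partial^\alpha\omega,\ \ |\alpha|\le m-1 .
\]
Since $u^\flat\cdot n=0$, the $L^2$ estimate for the transport equation and \eqref{T} give the claimed bound for $\an s_m$ and $\an\omega_{m-1}$.

For these two quantities a time derivative costs less than two space derivatives. Indeed, \eqref{vort} and the equation for $s$ show that $\dt\omega$ and $\dt\nabla s$ are $\TT(2,2)$. Applying $\dt^{k-1}$ gives
\begin{equation}\label{gain}
\norm{\dt^k\omega}+\norm{\nabla\dt^ks}\le\CC N_m .
\end{equation}

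\emph{The highest time derivative.} Let $H$ be the Hessian of $E$ in $(\rho,p)$, and let $D=\dt+u\cdot\nabla$. Set
\[
\sigma=\dt^k\rho,\qquad w=\dt^ku,\qquad F=\dt^k(E_\rho,E_p),\qquad r=F-H\zeta .
\]
Then $h=\dt^k\mu$. The boundary conditions in \eqref{lin} hold exactly, because they are time derivatives of those in \eqref{reg}. By the chain rule,
\[
r=(E_{\rho s},E_{ps})\,\dt^ks+\TT(m,m-2),
\]
so $\norm r\le\CC_-N_m$. Next,
\[
\dt^kq=\dv(\rho w)+u\cdot\nabla\sigma-f_1,\qquad
-f_1=\sigma\dv u+\sum_{i=1}^{k-1}\binom ki\dv\big(\dt^i\rho\,\dt^{k-i}u\big).
\]
Write the velocity equation as
\[
\dt u+u\cdot\nabla u+\nabla\big(\mu-\ep(q-q^a)\big)=\iota_{u-u^\flat}\omega+Y^\flat .
\]
Applying $\dt^k$ to it and to the density equation, we obtain \eqref{lin} with the above $f_1$ and
\begin{gather*}
f_2=\dt^k\big(\iota_{u-u^\flat}\omega+Y^\flat\big)-[\dt^k,u\cdot\nabla]u,\qquad f_3=Dr,\\
g_1=\dt^k\mu^a,\qquad g_2=u\cdot\nabla\sigma-f_1-\dt^kq^a .
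\end{gather*}

Both $f_1$ and $\nabla f_1$ are $\TT(m+2,m)$. For $f_3$ we use
\[
D\dt^ks=(u-u^\flat)\cdot\nabla\dt^ks+\TT(m+1,m).
\]
Thus $f_2$ and $f_3$ are $\TT(m+2,m)$, apart from bounded multiples of $\dt^k\omega$ and $\nabla\dt^ks$. These may be delayed or belong to $U^a$, and in every case they are controlled by \eqref{gain} or by $\mathfrak a_m$. Hence
\[
\norm f_*+\norm{g_1}+\norm{g_2}\le\CC N_m .
\]

Conditions (L1)--(L3) hold. The constant $C_0$ and the lower bound in (L1) are controlled by $\lambda$ and $N_3$. The constant $C_1$ is controlled by $\lambda$ and $N_4$, because $\norm{\dt Z}_{L^\infty}+\norm{\nabla Z}_{L^\infty}\le CN_4$. Theorem \ref{thm:lin} completes the proof.
\end{proof}

\subsection{Uniform estimate}
We now recover the remaining spatial derivatives.

\begin{lemma}\label{lem:rec}
$\displaystyle N_m(t)\le\CC_-\Big(\sup_{[0,t]}Q_m+N_{m-1}(t)+\mathfrak a_m\Big)$.
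\end{lemma}

\begin{proof}
At a fixed time, put $S=Q_m+N_{m-1}+\mathfrak a_m$ and
\[
b_j=\norm{\dt^j\rho}_{H^{m+1-2j}}+\norm{\dt^ju}_{H^{m-2j}} .
\]
Since $b_k\le Q_m$, it suffices to prove $b_j\le\CC_-(b_{j+1}+S)$ for $0\le j<k$. Let $\kappa=m-2j\ge2$, and let $\partial^\alpha=\dt^j\partial_x^\beta$ with $|\beta|\le\kappa-2$.

The first two equations give
\[
\nabla(q+\ep\mu)=-\dt\nabla\rho+\ep\nabla\mu^a,\qquad
\nabla(\mu-\ep q)=-\dt u-\ep\nabla q^a+\TT(1,1).
\]
This linear system for $(\nabla q,\nabla\mu)$ has determinant $1+\ep^2$. Therefore, uniformly in $\ep$,
\begin{equation}\label{qmu}
\norm{\partial^\alpha\nabla q}+\norm{\partial^\alpha\nabla\mu}\le\CC_-(b_{j+1}+S).
\end{equation}

We have $\partial^\alpha\nabla q=\rho\,\partial^\alpha\nabla\dv u+\TT(m,m-1)$. So \eqref{T} and \eqref{qmu} bound $\dv\dt^ju$ in $H^{\kappa-1}$. The curl of $\dt^ju$ is bounded in $H^{\kappa-1}$ by $Q_m$. Now \eqref{divcurl} gives the required bound for $\dt^ju$.

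For the density let $f=\dt^j\rho$ and $B=\dt^j(E_p\cdot n)$, so that $B=0$ on $\pO$. We have
\begin{align*}
\partial^\alpha\nabla\mu&=-A:\nabla^2\partial_x^\beta\nabla f-(E_{ps}\cdot\nabla)\partial^\alpha\nabla s+\TT(m,m-1),\\
\partial_x^{\beta'}B&=An\cdot\nabla\partial_x^{\beta'}f+(E_{ps}\cdot n)\,\partial_x^{\beta'}\dt^js+\TT(m,m-1),\qquad|\beta'|=\kappa .
\end{align*}
The displayed terms containing $s$ are bounded in $L^2$ by $\CC_-Q_m$. Moreover $\norm f_{H^\kappa}+\norm B_{H^{\kappa-1}}\le\CC_-N_{m-1}$, and the Lipschitz norm of $A$ in $x$ is controlled by $\lambda$ and $N_3$. Lemma \ref{lem:ell} and \eqref{qmu} give the required bound for $f$.
\end{proof}

\begin{theorem}\label{thm:unif}
Let $U$ be a smooth solution of \eqref{reg} or \eqref{eq} on $[0,T']$, with $\min\rho_0\ge2\lambda$ and $N_4(0)\le R$. There are $T\le1$ and $M$, depending only on $R$ and $\lambda$, such that for $t\le\min(T,T')$
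\begin{equation}\label{unif4}
\rho\ge\lambda,\qquad N_4(t)\le M .
\end{equation}
For the same $t$ and every even $m\ge6$,
\begin{equation}\label{unifm}
N_m(t)\le C\big(\lambda,N_{m-2}(t)\big)\,N_m(0).
\end{equation}
\end{theorem}

\begin{proof}
For $j=0,1$, the difference $\dt^jZ(t)-\dt^jZ(0)$ is bounded by $CtN_4$ in $H^{2-2j}$ and by $CN_4$ in $H^{4-2j}$. By interpolation and Sobolev embedding,
\[
N_3(t)\le R+Ct^{1/2}N_4(t),\qquad\rho(t)\ge2\lambda-CtN_4(t).
\]
As long as $\rho\ge\lambda$, Lemmas \ref{lem:Q} and \ref{lem:rec} with $m=4$ give
\[
N_4(t)\le\CC_-\big(R+N_3(t)\big)+\CC\,t^{1/2}N_4(t).
\]
Here $\CC_-\ge1$ depends only on $\lambda$ and $N_3(t)$. Let $M$ be $2(2R+1)$ times the value of $\CC_-$ at $N_3=R+1$. Choose $T$ so small that, for $t\le T$, the bound $N_4(t)\le M$ implies
\[
N_3(t)\le R+1,\qquad\rho\ge\tfrac32\lambda,\qquad\CC\,T^{1/2}\le\tfrac14 .
\]
Then $N_4\le M$ implies $N_4\le\frac34M$, and \eqref{unif4} follows by continuity.

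For $m\ge6$, both $\CC$ and $\CC_-$ depend only on $\lambda$ and $N_{m-2}$. Since $m$ is even, $\an Z_{m-1}$ involves only $\dt^jZ$ with $j\le k-1$. Interpolation in $x$ therefore gives
\[
N_{m-1}\le1+\mathfrak a_m+C(N_mN_{m-2})^{1/2}.
\]
We absorb this term in Lemma \ref{lem:rec} and use Lemma \ref{lem:Q}:
\[
N_m(t)^2\le\CC\Big(N_m(0)^2+\int_0^tN_m^2\,dt'\Big).
\]
Gronwall's inequality proves \eqref{unifm}.
\end{proof}

\section{Removing regularization}\label{sec:lim}

We first solve \eqref{eq} for smooth data.

\begin{proposition}\label{prop:smooth}
For $R,\lambda>0$ there is $T=T(R,\lambda)$ such that every $U_0\in\DD^\infty$ satisfying \eqref{data} gives a solution $U\in C^\infty([0,T]\times\overline\Omega)$ of \eqref{eq}. It satisfies $\rho\ge\lambda$ and, for every even $m\ge4$,
\begin{equation}\label{tame}
\sup_{[0,T]}\norm U_{X^m}\le C\big(R,\lambda,\norm{U_0}_{X^{m-2}}\big)\,(1+\norm{U_0}_{X^m}).
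\end{equation}
\end{proposition}

\begin{proof}
For \eqref{reg}, the numbers $N_m(0)$ depend on $U^a$ but not on $\ep$. Let $T_a$ be the time given by Theorem \ref{thm:unif}. On the part of $[0,T_a]$ where a smooth solution exists, induction on $m$ bounds all its derivatives uniformly in $\ep$, and $\rho\ge\lambda$.

A maximal smooth solution of \eqref{reg} therefore exists on all of $[0,T_a]$. Otherwise it would extend smoothly to its endpoint, and then beyond it by Proposition \ref{prop:ext}. By the Arzel\`a--Ascoli theorem, a sequence of these solutions converges in $C^\infty$ as $\ep\to0$. Along this sequence $u^\flat-u$ and $Y^\flat-Y$ tend to zero. So the limit solves \eqref{eq} on $[0,T_a]$.

Now apply Theorem \ref{thm:unif} with $\ep=0$ to the maximal smooth solution of \eqref{eq}. By \eqref{init}, the resulting time $T$ depends only on $R$ and $\lambda$. If the solution ended before $T$, it would extend smoothly to its endpoint. Its value there would lie in $\DD^\infty$, and the first part of the proof would continue it. The two pieces join smoothly, since their Taylor series in $t$ agree. Finally, \eqref{tame} follows from \eqref{init}, \eqref{unif4} and \eqref{unifm} by induction on $m$.
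\end{proof}

\subsection{Data regularization}
Mollification does not preserve the compatibility conditions. As in Rauch and Massey \cite{RM}, we restore them by corrections near the wall. We keep track of the rates, so that the Bona--Smith argument can be run with frequency envelopes as in \cite{IT}.

Fix $m=2k\ge4$. Let $\mathsf E$ be an extension operator from $\Omega$ to $\R^d$ that is bounded on all $H^\kappa$, $\kappa\ge0$. Let $\Delta_i$, $i\ge0$, be the Littlewood--Paley projections. For $U_0\in X^m$ put
\[
c_\nu=c_\nu(U_0)=2^{-\nu/4}+\sum_{i\ge0}2^{-|\nu-i|/4}\norm{\Delta_i\mathsf EU_0}_{X^m(\R^d)} .
\]
The map $U_0\mapsto(c_\nu)$ is Lipschitz from $X^m$ to $\ell^2$. So $\sum_{\nu\ge J}c_\nu^2\to0$ as $J\to\infty$, uniformly on compact sets. Also $c_{\nu+1}\le2c_\nu$.

\begin{lemma}\label{lem:data}
Let $\KK\subset\DD^m$ be compact in $X^m$. For $U_0\in\KK$ and $\nu\ge\nu_0(\KK)$ there are $U_0^\nu\in\DD^\infty$ such that $U_0^\nu\to U_0$ in $X^m$ uniformly on $\KK$, and
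\begin{equation}\label{rates}
\norm{U_0^\nu-U_0}_{X^0}\le C_\KK2^{-m\nu}c_\nu,\qquad
\norm{U_0^\nu}_{X^{m+2}}\le C_\KK2^{2\nu}c_\nu .
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=2^{-\nu}$ and $c=c_\nu\ge\delta^{1/4}$. Implicit constants depend on $\KK$ and on the Sobolev index. Let $V^0=\sum_{i\le\nu}\Delta_i\mathsf EU_0|_\Omega$. Call a smooth $W$ \emph{admissible} if $\norm W_{X^\kappa}\lesssim\delta^{m-\kappa}c$ for all integers $\kappa\ge0$. We will use the trace inequality
\begin{equation}\label{trace}
\norm f_{H^\kappa(\pO)}^2\lesssim\norm f_{H^\kappa(\Omega)}\norm f_{H^{\kappa+1}(\Omega)} .
\end{equation}
If $V-V^0$ is admissible, then $V\to U_0$ in $X^m$ uniformly on $\KK$. Summing over the Littlewood--Paley pieces also gives
\begin{equation}\label{V}
\begin{gathered}
\norm{V-U_0}_{X^\kappa}\lesssim\delta^{m-\kappa}c\quad(\kappa\le m-1),\qquad
\norm V_{X^\kappa}\lesssim\delta^{m-\kappa}c\quad(\kappa\ge m+1),\\
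\norm{\nabla^mZ[V]}_{L^2(\pO)}\lesssim\delta^{-1/2}c .
\end{gathered}
\end{equation}

\emph{Step 1: correcting one condition.} For smooth $V$ let
\[
\mathsf C_j(V)=\big(\dt^j(E_p\cdot n),\ \dt^ju\cdot n\big)\big|_{\pO},
\]
computed with formal time derivatives. It depends on the spatial derivatives of $Z$ of order at most $2j$. Given smooth $g=(g',g'')$ on $\pO$, extended to be constant along normals, and a small $\tau>0$, define
\[
W_{j,\tau}(g)=\chi(y/\tau)\Big(-\frac{y^{2j+1}}{(2j+1)!}\,g',\ \ \frac{y^{2j}}{(2j)!}\,g''n,\ \ 0\Big).
\]
Adding this to $V$ leaves the derivatives of $Z$ of order less than $2j$ unchanged on $\pO$. So it does not change $\mathsf C_i$ for $i<j$. Among the derivatives of order $2j$, it changes only $\partial_y^{2j}\nabla\rho$, by $g'n$, and $\partial_y^{2j}u$, by $g''n$.

Modulo $\TT(2,1)$, the equations read
\[
\dt\nabla\rho=-\rho\nabla\dv u,\qquad
\dt u=A:\nabla^2\nabla\rho+(E_{ps}\cdot\nabla)\nabla s,\qquad\dt\rho=\dt s=0 .
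\]
Iterating, we see that for $j\ge1$ the expression $\mathsf C_j$ is affine in the derivatives of order $2j$. With $a=An\cdot n>0$,
\[
\mathsf C_j\big(V+W_{j,\tau}(g)\big)=\mathsf C_j(V)+\begin{pmatrix}a&0\\0&1\end{pmatrix}\begin{pmatrix}0&-\rho\\a&0\end{pmatrix}^{j}g .
\]
So exactly one $g$ makes this vanish.

For $j=0$ we take $g''=-u\cdot n$ and solve $E_p(x,\rho,s,\nabla\rho+g'n)\cdot n=0$ for $g'$. Since $a>0$, the implicit function theorem gives $g'$ as a smooth function of $(x,Z)$ near the boundary values of the data in $\KK$. It vanishes at those values. For large $\nu$ the boundary values of $V^0$ lie in this neighbourhood.

After inserting cutoffs, we can thus write $g=G_j[V]|_{\pO}$ in all cases. Here $G_j=\TT(2j,2j)$ contains only spatial derivatives. For $j\le k-1$, the function $G_j[U_0]$ vanishes on $\pO$.

\emph{Step 2: the conditions $j\le k$.} We correct these in turn, with $\tau=\delta$. Suppose that the current $V$ differs from $V^0$ by an admissible function. We claim that
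\begin{equation}\label{g}
\norm g_{H^\kappa(\pO)}\lesssim\delta^{m-2j-\kappa-1/2}c\qquad\text{for all integers }\kappa\ge0 .
\end{equation}
The function $y^l\chi(y/\delta)$ has $H^i$ norm $O(\delta^{l-i+1/2})$ in $y$. So \eqref{g} shows that $W_{j,\delta}(g)$ is admissible, and the induction continues.

For large $\kappa$, Moser's inequality gives $\norm{G_j[V]}_{H^\kappa}\lesssim1+\norm V_{X^{\kappa+2j}}$. Then \eqref{g} follows from \eqref{V} and \eqref{trace}. By interpolation, it remains to treat $\kappa=0$.

If $j\le k-1$, then
\[
\norm{G_j[V]-G_j[U_0]}_{H^i}\lesssim\norm{V-U_0}_{X^{2j+i}},\qquad i=0,1 .
\]
Indeed, each term to be estimated in $L^2$ is a derivative of $Z[V]-Z[U_0]$ of order $2j+i-l$, for some $l\ge0$, times a factor bounded in $H^{m-l}$. And $H^l\cdot H^{m-l}\subset L^2$. Since $2j+1\le m-1$, \eqref{V} and \eqref{trace} give \eqref{g} for $\kappa=0$.

If $j=k$, then $G_k[V]=\Gamma(x,Z)\nabla^mZ+\TT(m,m-1)$. The last term is bounded in $H^1$ by Lemma \ref{lem:prod}. So the last estimate in \eqref{V} gives $\norm g_{L^2(\pO)}\lesssim1+\delta^{-1/2}c\lesssim\delta^{-1/2}c$. This proves \eqref{g}.

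\emph{Step 3: the conditions $j>k$.} For fixed $g$ we have $\norm{W_{j,\tau}(g)}_{X^{2j}}=O(\tau^{1/2})$. We correct the remaining conditions in turn, choosing $\tau$ so small that the $j$th correction has $X^{2j}$ norm at most $2^{-j}\delta^mc$. The sum of these corrections converges in $C^\infty$. Since $2j\ge m+2$, its $X^{m+2}$ norm is at most $\delta^mc$. The resulting function $U_0^\nu$ satisfies every compatibility condition, and \eqref{rates} follows from \eqref{V}.
\end{proof}

\subsection{Uniform convergence}
Let $\KK$ be a compact subset of $\DD^m$ whose elements satisfy \eqref{data}. For large $\nu$, the data $U_0^\nu$ also satisfy \eqref{data}. Let $U^\nu$ be the corresponding solutions on $[0,T]$ from Proposition \ref{prop:smooth}.

\begin{proposition}\label{prop:conv}
The sequence $U^\nu$ converges in $C([0,T];X^m)$ to a solution $U$ of \eqref{eq}. For large $J$,
\begin{equation}\label{tail}
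\sup_{[0,T]}\norm{U-U^J}_{X^m}\le C_\KK\Big(\sum_{\nu\ge J}c_\nu^2\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{tame}, the $U^\nu$ are bounded in $C([0,T];X^m)$. By \eqref{tame} at the level $m+2$, Corollary \ref{cor:diff} and \eqref{rates}, we have on $[0,T]$
\begin{equation}\label{two}
\norm{U^\nu}_{X^{m+2}}\lesssim2^{2\nu}c_\nu,\qquad
\norm{U^{\nu+1}-U^\nu}_{X^0}\lesssim2^{-m\nu}c_\nu .
\end{equation}
It follows that
\[
\norm{\Delta_i\mathsf E(U^{\nu+1}-U^\nu)}_{X^m(\R^d)}\lesssim2^{-2|i-\nu|}c_\nu .
\]
Sum over $J\le\nu<J'$ and take the $\ell^2$ norm in $i$. Young's inequality gives \eqref{tail} with $U^{J'}$ in place of $U$. So the sequence is Cauchy, and \eqref{tail} holds for its limit. Convergence in $C([0,T];X^4)$ is enough to pass to the limit in the equations and in the boundary conditions.
\end{proof}

\subsection{Time continuity and continuous dependence}
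We now complete the proof of Theorem \ref{thm:main}.

Proposition \ref{prop:conv} with $\KK=\{U_0\}$ gives a solution $U\in C([0,T];X^m)$. Its time derivatives are the formal ones, which depend continuously on $U(t)$. Hence $\dt^jU\in C([0,T];X^{m-2j})$ for $j\le k$, and $U(t)\in\DD^m$ for every $t$. This proves (1). Statement (2) is Corollary \ref{cor:diff}.

For (3), let $U_{0,l}\to U_0$ in $X^m$, with all these data in $\DD^m$ and satisfying \eqref{data}. Let $\KK$ be the compact set that they form, and put
\[
\eta_J=\sup_\KK\Big(\sum_{\nu\ge J}c_\nu^2\Big)^{1/2},
\]
so that $\eta_J\to0$. Write
\[
U_l-U=(U_l-U_l^J)+(U_l^J-U^J)+(U^J-U).
\]
By \eqref{tail}, the first and the last term are $O(\eta_J)$ in $C([0,T];X^m)$. By \eqref{two}, the middle term is $O(2^{2J}\eta_J)$ in $X^{m+2}$. By Corollary \ref{cor:diff} and \eqref{rates}, its $X^0$ norm is at most
\[
C\big(\norm{U_{0,l}-U_0}_{X^0}+2^{-mJ}\eta_J\big).
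\]
Interpolation gives
\[
\limsup_{l\to\infty}\ \sup_{[0,T]}\norm{U_l-U}_{X^m}\le C\eta_J ,
\]
and we let $J\to\infty$.

Finally, $T$ depends only on $R$ and $\lambda$, and the smooth case is Proposition \ref{prop:smooth}. Suppose that $T^*<\infty$ and that $\norm{U(t)}_{X^4}+\norm{1/\rho(t)}_{L^\infty}$ stays bounded along a sequence of times tending to $T^*$. Since $U(t)\in\DD^m$, we can restart the solution from these times with a uniform lifespan. By uniqueness this extends it past $T^*$, a contradiction. This proves (4). \qed

\end{document}
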